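# A short, self-contained proof of the van de Geer–Wainwright concentration theorem for empirical risk minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Geer and Wainwright proved that the penalized excess risk of a regularized empirical risk minimizer concentrates around a deterministic point. Their proof combines the Klein–Rio inequalities with a peeling argument. We prove the full theorem from first principles, with an explicit constant and with both tails treated at once. The Klein–Rio inequalities are replaced by a short induction based on a one-line variance estimate, and peeling is replaced by one integral. The only tools are Jensen's inequality, Cauchy–Schwarz and basic integration theory.

## 1. The theorem

Let $X_1,\dots,X_n$ be independent, not necessarily identically distributed. Write
$$P_nf=\frac1n\sum_{i}f(X_i),\qquad Pf=\mathbb E P_nf,\qquad \sigma^2(f)=\frac1n\sum_i\operatorname{Var}f(X_i).$$
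Let $\mathcal F$ be a class of loss functions with a penalty $\operatorname{pen}:\mathcal F\to[0,\infty)$. Let $f^0$ minimize $Pf$ over $\mathcal F$, and let $\hat f$ minimize $P_nf+\operatorname{pen}(f)$. Put
$$\tau^2(f)=P(f-f^0)+\operatorname{pen}(f),\qquad \tau_{\min}=\min_{\mathcal F}\tau,\qquad \hat s=\tau(\hat f).$$
For $s\ge\tau_{\min}$ define
$$Z(s)=\sup_{\tau(f)\le s}(P_n-P)(f^0-f),\qquad \mu(s)=\mathbb EZ(s)\ge0 .$$
These are called $\hat{\mathbf E}_n(s)$ and $\mathbf E(s)$ in [9]. Let $s_0$ minimize $s^2-\mu(s)$, and set
$$\Delta(s)=[s^2-\mu(s)]-[s_0^2-\mu(s_0)].$$

Minimizers are assumed to exist but need not be unique. We use the usual measurability conventions, implicit in [9]: $\hat s$ is measurable, and each $Z(s)$ is almost surely a supremum over a fixed countable subclass.

The assumptions of [9] are the following.

* **(A1)** $\|f-f^0\|_\infty\le K$ for all $f\in\mathcal F$.
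* **(A2)** $\sigma^2(f-f^0)\le C^2P(f-f^0)$ for all $f\in\mathcal F$, where $C>0$.
* **(A3)** $\mu(s)\le \mathcal J(s)/m_n$ for all $s\ge\tau_{\min}$. Here $m_n>0$, the function $\mathcal J$ is strictly increasing with $\mathcal J(\tau_{\min})=0$, and $\Phi=(\mathcal J^{-1})^2$ is strictly convex.

A star denotes the convex conjugate, $\Phi^*(v)=\sup_{u>0}\{uv-\Phi(u)\}$. Define $r_0\ge0$ by
$$r_0^2=2C^2\,\Phi^*\!\big(4K/(m_nC^2)\big),$$
with $r_0=0$ if the right side is negative.

**Theorem 1** (van de Geer and Wainwright [9, Theorem 4.1]). *Assume (A1)–(A3). Let $G$ be strictly convex and increasing on $[0,\infty)$ with $G(0)=0$. Suppose that the second order margin condition*
$$\Delta(s)\ge G(|s-s_0|)\qquad\text{for all }s\in I$$
*holds on a Borel set $I\subseteq[\tau_{\min},\tau_{\max}]$. For $t>0$ put*
$$x=\sqrt{\frac{t+\log(1+\sqrt n\,\tau_{\max})}{n}},\qquad c_0=\max\{16C,\ 32K+8\}.$$
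*Then there is $\delta(t)\in(0,\infty)$ such that*
$$G(\delta(t))\le G^*(c_0x)+c_0\big((s_0+r_0)x+x^2\big)\tag{1}$$
*and*
$$\mathbb P\big(\hat s\in I,\ |\hat s-s_0|>\delta(t)\big)\le e^{-t}.\tag{2}$$

This contains both assertions of the main theorem of [9]. The choice $I=(s_0+\underline\delta,\tau_{\max}]$ gives
$$\mathbb P\big(\tau_{\max}\ge\hat s>s_0+\max\{\underline\delta,\delta(t)\}\big)\le e^{-t}.$$
The choice $I=[\tau_{\min},s_0)\cup(s_0+\underline\delta,\tau_{\max}]$ gives
$$\mathbb P\big(|\hat s-s_0|>\max\{\underline\delta,\delta(t)\},\ \hat s\le\tau_{\max}\big)\le e^{-t},$$
where [9] has $2e^{-t}$.

## 2. Previous work and what is new

Chatterjee [2] proved the prototype of Theorem 1 for Gaussian least squares under a convex constraint. His argument uses concavity of $s\mapsto Z(s)$. The direct argument in [9, Section 2] also needs Gaussian noise and convexity. Neither is available in Theorem 1.

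The simplest proof of Theorem 1 that I know of is the original one. It has three parts.

1. It identifies $\hat s$ with the minimizer of $s^2-Z(s)$, which is assumed unique.
2. It quotes the upper and lower tail bounds of Klein and Rio [3, 4], which refine Talagrand's inequality [8]. In [4] these are proved by tensorization of entropy and two separate differential inequalities. The lower tail is considerably harder than the upper one.
3. It peels the range of $s$ into intervals of length $n^{-1/2}$, controls the discretization error and the margin on each interval, and takes a union bound. The other side of $s_0$ needs a second pass.

Saumard's extension to regression with random design [7] follows the same scheme.

The proof below quotes no concentration inequality and no lemma of [9].

* Part 1 is reduced to the inequality that defines $\hat f$.
* Part 2 is replaced by Lemma 3, whose proof covers both tails with one computation. It uses no entropy, differential inequality, symmetrization or contraction.
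* Part 3 is replaced by Lemma 4. There is no grid, and the two sides of $s_0$ are never distinguished.

The margin function plays no part in the probabilistic argument. That argument proves the following statement, from which Theorem 1 follows by algebra.

**Theorem 2.** *Assume only (A1) and (A2), and let*
$$\rho(s)=\sqrt{C^2(s^2+s_0^2)+4K\big(\mu(s)+\mu(s_0)\big)}.$$
*For all $x>0$ and $R\ge0$,*
$$\mathbb P\big(\hat s\le R,\ \ \Delta(\hat s)>4x\rho(\hat s)+(16K+2)x^2\big)\le(1+nR^2)\,e^{-2nx^2}.$$

**Credit for ideas.** Lemma 3 is an inequality of Bousquet–Klein–Rio type [1, 4], with their variance factor, and I do not claim the inequality as new. Its induction step is the standard tensorization of infimum-convolution inequalities. That method goes back to Maurey [5], and Samson [6] applied it to suprema of sums. A variance compensator inside the supremum appears in [4, Section 4]. The comparison with the radius $s_0$ comes from [2, 9]. The contributions here are the direct proof of Lemma 3 through the estimate (5), and the proof of Theorems 2 and 1 without peeling.

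## 3. Two lemmas

**Lemma 3.** *Let $\xi_1,\dots,\xi_n$ be independent processes indexed by a countable set $T$, with $\mathbb E\xi_i(f)=0$ and $|\xi_i(f)|\le b$. Let $Y=\sup_f\sum_i\xi_i(f)$. For every real $\lambda$ with $2b|\lambda|\le1$,*
$$\log\mathbb Ee^{\lambda(Y-\mathbb EY)}\le\lambda^2\Big(\sup_f\sum_i\mathbb E\xi_i(f)^2+2b\,\mathbb EY\Big).$$

*Proof.* By bounded convergence we may take $T$ finite. For $a\in\mathbb R^T$ write $\max(a)=\max_fa(f)$. Whatever the sign of $\lambda$,
$$q\mapsto\lambda\max(a+\lambda q)\quad\text{is nondecreasing in each coordinate of }q\in\mathbb R^T.\tag{3}$$
Put $q_i(f)=\mathbb E\xi_i(f)^2$, $\theta=1+2b\lambda\ge0$ and $\eta_i=\theta\xi_i+\lambda q_i$. We show by induction on $n$ that
$$\log\mathbb Ee^{\lambda\max(a+\xi_1+\dots+\xi_n)}\le\lambda\,\mathbb E\max(a+\eta_1+\dots+\eta_n)\qquad\text{for all }a\in\mathbb R^T.\tag{4}$$
This suffices: for $a=0$, (3) bounds the right side by $\lambda\theta\,\mathbb EY+\lambda^2\max(\sum_iq_i)$.

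*One variable.* Drop the index, and let $S=\max(a+\xi)$ and $U=S-\mathbb ES$. Since $|S-\max(a)|\le b$ and $\mathbb ES\ge\max(a)$, we have $-2b\le U\le b$.

Fix $f$. The variable $S-a(f)-\xi(f)$ is nonnegative and differs from $U-\xi(f)$ by a constant. The variable $U+\xi(f)$ is centered and at most $2b$. Hence
$$\mathbb EU^2-q(f)=\mathbb E\big[(S-a(f)-\xi(f))\,(U+\xi(f))\big]\le2b\,\big(\mathbb ES-a(f)\big).\tag{5}$$
So $q\ge2ba+\kappa$ in every coordinate, where $\kappa=\mathbb EU^2-2b\,\mathbb ES$. By (3),
$$\lambda\,\mathbb E\max(a+\theta\xi+\lambda q)\ \ge\ \lambda\,\mathbb E(\theta S+\lambda\kappa)\ =\ \lambda\,\mathbb ES+\lambda^2\,\mathbb EU^2\ \ge\ \log\mathbb Ee^{\lambda S}.$$
The last step applies $e^y\le1+y+y^2$ to $y=\lambda U\in[-1,1]$.

*Induction step.* Let $\mathbb E'$ integrate over $\xi_1,\dots,\xi_{n-1}$, and let $\mathbb E_n$ integrate over $\xi_n$. With $A=\lambda\max(a+\xi_1+\dots+\xi_{n-1}+\eta_n)$,
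$$\log\mathbb Ee^{\lambda\max(a+\xi_1+\dots+\xi_n)}\le\log\mathbb E'e^{\mathbb E_nA}\le\mathbb E_n\log\mathbb E'e^{A}\le\lambda\,\mathbb E\max(a+\eta_1+\dots+\eta_n).$$
The first inequality is the one-variable case with offset $a+\xi_1+\dots+\xi_{n-1}$. The second is Jensen's inequality: with $\ell=\log\mathbb E'e^A$, we have $\mathbb E'e^{\mathbb E_n(A-\ell)}\le\mathbb E_n\mathbb E'e^{A-\ell}=1$. The third is the induction hypothesis with offset $a+\eta_n$. ∎

**Lemma 4.** *Let $V$ be a real random variable, $B\subseteq[0,L]$ a Borel set, and $\varepsilon>0$. If $\mathbb E[e^{V-v};\,V\le v]\le\varepsilon$ for every $v\in B$, then $\mathbb P(V\in B)\le(1+L)\varepsilon$.*

*Proof.* Let $h(v)=\mathbb E[e^V;\,V\in B,\ V\le v]$. Then $h(v)\le\varepsilon e^v$ for $v\in B$. This extends to all $v\ge0$ by monotone convergence, because $B\cap[0,v]$ is either empty or an increasing union of sets $B\cap[0,v_k]$ with $v_k\in B$ and $v_k\le v$. Now integrate the identity $1=e^{V-L}+\int_V^Le^{V-v}\,dv$ over the event $\{V\in B\}$:
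$$\mathbb P(V\in B)=e^{-L}h(L)+\int_0^Le^{-v}h(v)\,dv\le(1+L)\varepsilon.\qquad∎$$

## 4. Proofs of the theorems

**Proof of Theorem 2.** Call $s\in[\tau_{\min},R]$ *bad* if $\Delta(s)>4x\rho(s)+(16K+2)x^2$. The bad points form a Borel set because $\mu$ is monotone. Fix a bad $s$, and define $\lambda$ by
$$1/\lambda=\rho(s)/x+8K+1.$$
Then $0<\lambda\le1$ and $8K\lambda\le1$. Since $\lambda\rho(s)\le x$, we also have
$$2\lambda\rho(s)^2+2x^2/\lambda\le\Delta(s).\tag{6}$$

Let $D=Z-\mu$. Apply Lemma 3 to the centered versions of $(f^0-f)(X_i)$, for $\tau(f)\le s$. By (A1) we may take $b=2K$. By (A2) and $\operatorname{pen}\ge0$, their variances sum to at most $nC^2s^2$. Therefore
$$\log\mathbb Ee^{\pm2n\lambda D(s)}\le4n\lambda^2\big(C^2s^2+4K\mu(s)\big).$$
The same bound holds with $s_0$ in place of $s$, so Cauchy–Schwarz gives
$$\mathbb Ee^{n\lambda(D(s)-D(s_0))}\le e^{2n\lambda^2\rho(s)^2}.\tag{7}$$

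By definition, $\hat f$ maximizes $(P_n-P)(f^0-f)-\tau^2(f)$. On the event $\{\hat s\le s\}$ we therefore have
$$Z(s)-\hat s^2\ \ge\ (P_n-P)(f^0-\hat f)-\hat s^2\ \ge\ Z(s_0)-s_0^2 .$$
Rearranging, and using $\lambda\le1$ and $\hat s^2-s^2\le0$, we get on this event
$$\hat s^2-s^2\ \le\ \lambda(\hat s^2-s^2)\ \le\ \lambda\big(D(s)-D(s_0)-\Delta(s)\big).$$
Hence, by (7) and (6),
$$\mathbb E\big[e^{n(\hat s^2-s^2)};\ \hat s\le s\big]\le e^{2n\lambda^2\rho(s)^2-n\lambda\Delta(s)}\le e^{-2nx^2}.$$
This holds for every bad $s$. Lemma 4 with $V=n\hat s^2$, $B=\{ns^2:s\text{ is bad}\}$ and $L=nR^2$ completes the proof. ∎

**Proof of Theorem 1.** Let $H>0$ be the right side of (1). If $H=\infty$, which includes the case $\tau_{\max}=\infty$, then (1) is no constraint and any sufficiently large $\delta(t)$ satisfies (2). Otherwise put $\delta(t)=G^{-1}(H)$. This is well defined because $G$ is an increasing bijection of $[0,\infty)$.

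By (A3) and the definition of $\Phi^*$, used at $u=\mathcal J(s)$,
$$4K\mu(s)\le C^2\,\mathcal J(s)\,\frac{4K}{m_nC^2}\le C^2s^2+\frac{r_0^2}{2}.$$
(This is trivial if $\mathcal J(s)=0$.) With $d=|\hat s-s_0|$ it follows that
$$\rho(\hat s)^2\le2C^2(\hat s^2+s_0^2)+r_0^2\le\big(2C(d+s_0)+r_0\big)^2.\tag{8}$$

Apply Theorem 2 with $R=\tau_{\max}$ and the $x$ of Theorem 1. The exceptional event has probability at most
$$\frac{1+n\tau_{\max}^2}{(1+\sqrt n\,\tau_{\max})^2}\,e^{-2t}\le e^{-t}.$$
Outside this event, if $\hat s\in I$, then
$$G(d)\le\Delta(\hat s)\le8Cxd+(8Cs_0+4r_0)x+(16K+2)x^2 .$$
Double this inequality and subtract $G(d)$:
$$G(d)\le\big[16Cxd-G(d)\big]+(16Cs_0+8r_0)x+(32K+4)x^2 .$$
The bracket is at most $G^*(c_0x)$. So $G(d)\le H$, that is, $d\le\delta(t)$. ∎

**Remark.** Assumption (A3) was used only for (8), and it can be dropped. Minimality of $s_0$ gives $\mu(s)\le s^2+\mu(s_0)$, so
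$$\rho(s)^2\le(C^2+4K)(s^2+s_0^2)+8K\mu(s_0).$$
Thus Theorem 1 holds without (A3) if $r_0$ is replaced by $\sqrt{8K\mu(s_0)}$ and, in the formula for $c_0$, $C$ is replaced by $\sqrt{C^2/2+2K}$.
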